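\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[english]{babel}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hV}{\widehat{\mathcal{V}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rH}{\mathrm{H}}

\begin{document}

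\title[The graded periplectic Brauer algebra]{Graded representation theory of the periplectic Brauer algebra in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the periplectic Brauer algebra over a field of odd characteristic is $\ZZ$-graded, by identifying it with a cyclotomic electric KLR algebra of a cyclic quiver. We realise its graded decomposition matrix in a Fock space, and factor this matrix through a new algebra in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Several of the algebras which occur in Schur--Weyl duality have a grading that is invisible in their usual bases. For the symmetric group this was discovered by Brundan and Kleshchev \cite{BK1} and Rouquier \cite{Ro}, using the algebras of Khovanov, Lauda and Rouquier (KLR). It now underlies much of the work on decomposition numbers. These become Laurent polynomials, the columns of the decomposition matrix become vectors in a Fock space, and the matrix factors through characteristic zero by means of an adjustment matrix \cite{BK2}.

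The periplectic Brauer algebra $A_n$ of Moon \cite{Mo} is the analogue of the symmetric group algebra for the periplectic Lie superalgebra. Its simple modules were classified by Kujawa and Tharp \cite{KT}. In characteristic zero its blocks and decomposition numbers are known \cite{Co,CE}. In odd characteristic $p$ the blocks were found by Barbier, Cox and De Visscher \cite{BCD}, who singled out the decomposition numbers as an important open problem. They showed that there is just one block when $n\geq (p^2+7)/8$, so a finer structure than the blocks is needed.

Over the complex numbers such a structure is available. Following earlier work of Nehme \cite{Ne}, Nehme and Stroppel \cite{NS} introduced the electric KLR algebras, used them to grade $A_n$ and its higher level versions with generic charges, and categorified a Fock space. For the ordinary Brauer algebra, gradings of KLR type appear in \cite{Li} and in the recent work \cite{GRS,GRSW}, which includes odd characteristic.

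In this paper we develop the graded theory of $A_n$ for all $n$ and all odd $p$. We define a graded algebra $R_n$ over $\ZZ[\hbar]$ by generators and relations. At $\hbar=0$ it gives $A_n$ over any field of characteristic $p$ (Theorem \ref{iso}), and at $\hbar=1$ it gives $A_n$ over $\ZZ_p$ (Theorem \ref{flat}). We compute the graded characters of all standard modules (Theorem \ref{characters}), and show that the columns of the graded decomposition matrix form a positive basis for explicit operators on a Fock space (Theorem \ref{fock}). Finally, taking $\hbar=0$ in characteristic zero produces a second lift of $A_n$, which is related to it as the Hecke algebra at a $p$th root of unity is related to the symmetric group. The decomposition matrix factors through this lift (Theorem \ref{adjustment}).

These results do not amount to a closed formula for the decomposition numbers, and that problem remains open. As for the symmetric group, the numbers are determined by Fock space combinatorics together with the ranks of certain homogeneous forms, and we do not evaluate these ranks in general.

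Two difficulties have to be overcome. First, the degrees of crossings in \cite{NS} alternate in sign as the residues move apart, and in characteristic $p$ the residues lie on a circle. The degrees are consistent around the circle because $p$ is odd. For the same reason we can solve, $p$-adically, the functional equation needed to normalise the crossing. (Equations of this kind are familiar from the unitarity and crossing symmetry of $R$-matrices.) Second, $A_n$ is not semisimple even in characteristic zero, so relations cannot be checked in a semisimple lift. We instead deduce them from the degenerate affine Hecke algebra by rotating diagrams. Our presentation is a periodic version of that of Nehme and Stroppel, and the degrees are theirs. The idea of comparing a deformed KLR algebra with an algebra over a discrete valuation ring is taken from Hu and Mathas \cite{HM2}.

The paper is organised as follows. Sections \ref{SecA} and \ref{SecSym} contain what we need about the periplectic Brauer algebra and the symmetric group. In Section \ref{SecE} we define the electric KLR category of a cyclic quiver. Its generators are constructed inside a completion of the affine periplectic Brauer category in Section \ref{SecCrossing}, and the isomorphism theorems follow in Section \ref{SecIso}. Graded standard modules are studied in Section \ref{SecStd}, and decomposition numbers in Section \ref{SecDec}.

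\medskip
\emph{The following conventions are in force throughout.} We fix an odd prime $p$ and put $I=\ZZ/p\ZZ$. We fix a $p$-modular system $(\mK,\cO,\mk)$, where $\cO$ is a complete discrete valuation ring containing a primitive $p$th root of unity, $\mK$ has characteristic zero and $\mk$ has characteristic $p$. The letter $F$ stands for either $\mK$ or $\mk$. Modules may be graded by $\frac12\ZZ$. We write $q$ for the degree shift and $\dim_q$ for graded dimension.

\section{The periplectic Brauer algebra}\label{SecA}

We use strict monoidal supercategories \cite{BE} whose objects are the natural numbers. We write $\mathcal C(m,n)$ for the morphisms from $m$ to $n$, drawn from bottom to top. If $f$ is a morphism then $f_r$ denotes $f$ with $r-1$ vertical strings on its left, and as many on its right as the context requires.

\begin{definition}[\cite{BDE}]
Over a commutative ring in which $2$ is invertible, the \emph{affine VW supercategory} $\cV$ is generated by an even dot $y\colon1\to1$, an even crossing $s\colon2\to2$, an odd cap $b\colon2\to0$ and an odd cup $b^*\colon0\to2$, subject to
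\begin{gather}
b_1b_2^*=-1,\qquad b_2b_1^*=1,\qquad s_2b_1^*=s_1b_2^*,\label{V1}\\
s^2=1,\qquad s_1s_2s_1=s_2s_1s_2,\qquad sb^*=-b^*,\label{V2}\\
y_2=sy_1s+s+b^*b,\qquad by_2=b(y_1+1).\label{V3}
\end{gather}
Omitting $y$ and \eqref{V3} gives the periplectic Brauer category $\cA$. The \emph{periplectic Brauer algebra} is $A_n=\cA(n,n)$.
\end{definition}

The spaces $\cA(m,n)$ have a basis of Brauer diagrams. (Some authors take $-s$ as the crossing, which transposes the partitions labelling modules.) As shown in \cite{BDE}, the relations \eqref{V1} imply $b_1s_2=b_2s_1$, and we also have $bs=b$ and
\begin{equation}\label{slide}
y_2s-sy_1=1+b^*b,\qquad sy_2-y_1s=1-b^*b,\qquad y_2b^*=(y_1-1)b^*.
\end{equation}
Hence diagrams in $\cV$ have the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item A planar isotopy changes a diagram only by a sign, and by adding constants to the dots that pass a turning point.
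\item A dot can be moved through a crossing, and a string can be moved over a crossing, modulo diagrams with fewer crossings.
\item A diagram containing an empty curl or bigon is a combination of diagrams with fewer crossings.
\item A diagram containing an empty dotted circle is zero.
\end{enumerate}
For (S4), note that $b(y_2-y_1)f(y_1)b^*$ equals both $bf(y_1)b^*$ and its negative.

A diagram is \emph{reduced} if it has no closed strings, no string crosses itself, and two strings cross at most once. For each matching $D$ of the boundary points, choose a reduced diagram, also denoted $D$, with all caps below all cups. Choose also one end of each string. A \emph{normal diagram} is such a $D$ with any number of dots at the chosen ends.

\begin{lemma}\label{span}
Properties {\rm(S1)--(S4)} imply that the normal diagrams span, for any choice of ends.
\end{lemma}

\begin{proof}
We use two standard facts about curves in the plane; compare \cite{BDE} and \cite[Proposition 3.11]{KL3}. By isotopies and moves of a string over a crossing, a diagram which is not reduced can be made to contain an empty curl, bigon or circle. Moreover, any two reduced diagrams for the same matching are related by such moves. The result follows by induction on the number of crossings.
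\end{proof}

In any of our categories, let $\cJ_t$ be the ideal spanned by the morphisms which factor through an object smaller than $t$. In $\cV$ we choose the lower end of each propagating line.

\begin{proposition}\label{Vbasis}
The normal diagrams form a basis of $\cV(m,n)$. Those with fewer than $t$ propagating lines form a basis of $\cJ_t(m,n)$. In particular $\cV(n,n)/\cJ_n$ is the degenerate affine Hecke algebra.
\end{proposition}

\begin{proof}
The normal diagrams span over $\ZZ[\frac12]$ by Lemma \ref{span}, and are independent over $\mathbb C$ by \cite[Theorem 2]{BDE}. The first claim follows by base change.

Modulo $\cJ_t$, the space $\cJ_{t+1}(m,n)$ is spanned by products $UU'$ of normal diagrams $U\in\cV(t,n)$ and $U'\in\cV(m,t)$ with $t$ propagating lines. Move the dots and mutual crossings of the propagating lines of $U$ into $U'$, and expand $U'$ again. The resulting products are, up to sign, normal diagrams with $t$ propagating lines. The second claim follows by induction on $t$.
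\end{proof}

There is a functor $\cV\to\cA$ which fixes undotted diagrams and sends $y_1$ to zero \cite{BDE,CP}. It sends the $y_r$ to the Jucys--Murphy elements. These are integer combinations of diagrams, and their eigenvalues are integers \cite[Section 6]{Co}. By \eqref{V3}, the kernel of this functor is the ideal generated by the morphisms $y_1\in\cV(n,n)$ for $n\ge1$.

\section{Partitions and graded representations of the symmetric group}\label{SecSym}

\subsection*{Partition combinatorics}
The box in row $r$ and column $c$ of a Young diagram has \emph{residue} $c-r\in I$. A partition is \emph{$p$-restricted} if its successive parts differ by less than $p$. If $B$ is an addable or removable box of $\lambda$ of residue $i$, we let $d_B$ be the number of addable boxes of residue $i$ below $B$, minus the number of removable ones. This number is unchanged by adding or removing $B$. As in \cite{BCD}, we let $\Lambda_n$ be the set of partitions of $n,n-2,\dots$, and $\Lambda_n'$ the set of its non-empty $p$-restricted members.

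\subsection*{Graded representations of the symmetric group}
Given commuting dots $x_r$ and idempotents $\eps_\bi$ labelled by words in $I$, we put
\[
\delta=\sum_i\eps_{ii},\qquad
\kappa=\sum_i(\eps_{i,i+1,i}-\eps_{i,i-1,i}),\qquad
Q=\sum_{i,j}Q_{j-i}\,\eps_{ij},
\]
where $Q_0=0$, $Q_1=x_2-x_1-\hbar$, $Q_{-1}=x_1-x_2-\hbar$, and $Q_d=1$ otherwise.

The cyclotomic KLR algebra $\rH_t$ over $F$ is generated by orthogonal idempotents $\eps_\bi$ ($\bi\in I^t$) with sum $1$, dots $x_r$ commuting with them, and crossings $\tau_r$. Generators on disjoint strings commute, and the local relations are
\[
\tau\eps_{ij}=\eps_{ji}\tau,\quad x_2\tau-\tau x_1=\delta=\tau x_2-x_1\tau,\quad \tau^2=Q|_{\hbar=0},\quad \tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\kappa.
\]
In addition the first dot is zero, and $\eps_\bi=0$ if $i_1\ne0$. Dots have degree $2$, and $\tau\eps_{ij}$ has degree $-2$, $1$ or $0$ according as $j=i$, $j=i\pm1$ or neither.

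For a module $M$, let $E_jM$ be the $\rH_{t-1}$-module on which the last letter is $j$, and let $F_jM=\sum_\bi\rH_{t+1}\eps_{\bi j}\otimes_{\rH_t}M$, with no degree shift.

\begin{theorem}[\cite{BK1,BK2,BKW,HM1}]\label{sym}\leavevmode
\begin{enumerate}
\item The algebra $\rH_t$ has dimension $t!$. It is isomorphic to $\mk\mathfrak S_t$ over $\mk$, and to the Hecke algebra at a primitive $p$th root of unity over $\mK$.
\item There are graded Specht modules $S^\lambda$, whose graded characters do not depend on $F$. The dimension of $\eps_\bi S^\lambda$ is the number of standard $\lambda$-tableaux with residue sequence $\bi$.
\item For $p$-restricted $\mu$, the module $S^\mu$ has a graded self-dual simple head $D^\mu$. Up to shift these are all the graded simple modules. Their characters, graded or not, are linearly independent.
\item In the graded Grothendieck group,
\[
[E_jS^\lambda]=\sum_Bq^{d_B}[S^{\lambda-B}],\qquad [F_jS^\lambda]=\sum_Bq^{d_B}[S^{\lambda+B}],
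\]
where $B$ runs over the removable, respectively addable, boxes of residue $j$.
\item The matrix of graded multiplicities of the $D^\mu_\mk$ in the reductions of the $D^\nu_\mK$, called the graded adjustment matrix, is unitriangular.
\end{enumerate}
\end{theorem}

\section{The electric KLR category of a cyclic quiver}\label{SecE}

Suppose that a category has a cup and a cap satisfying the first two relations in \eqref{V1}. For an endomorphism $X$ of $3$, define its \emph{rotation} $\rho X$ by
\[
(1\otimes X)\,b_1^*=(\rho X\otimes1)\,b_3^*.
\]
This moves each of the six boundary points one place around the diagram. Using the sign rule for odd morphisms we find
\begin{equation}\label{rot}
\rho(1)=-b_1^*b_2,\qquad \rho(b_1^*b_2)=b_2^*b_1,\qquad \rho(b_2^*b_1)=1.
\end{equation}

\begin{definition}\label{defE}
Let $\cE$ be the monoidal supercategory over $\ZZ[\hbar]$ generated by even morphisms $x,\eps_i\colon1\to1$ $(i\in I)$ and $\tau\colon2\to2$, an odd cap $b$ and an odd cup $b^*$. The $\eps_i$ are orthogonal idempotents with sum $1$ which commute with $x$. We write $\eps_\bi$ for their tensor products, and put $E=\sum_i\eps_{i+1,i}\,b^*b\,\eps_{i,i+1}$. The remaining relations are
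\begin{gather}
\tau\eps_{ij}=\eps_{ji}\tau,\qquad b=\sum_ib\,\eps_{i,i+1},\qquad b^*=\sum_i\eps_{i,i-1}b^*,\label{E1}\\
b_1b_2^*=-1,\quad b_2b_1^*=1,\quad \tau_2b_1^*=\tau_1b_2^*,\quad \tau b^*=0,\quad b\tau=0,\label{E2}\\
bx_2=b(x_1+\hbar),\qquad x_2b^*=(x_1-\hbar)b^*,\label{E3}\\
x_2\tau-\tau x_1=\delta+E,\qquad \tau x_2-x_1\tau=\delta-E,\label{E4}\\
\tau^2=Q,\label{E5}\\
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\kappa-\rho\kappa+\rho^2\kappa.\label{E6}
\end{gather}
\end{definition}

We call the elements of $I$ \emph{colours}. By \eqref{rot} and \eqref{E1}, the term $\rho\kappa$ is a signed sum of copies of $b_1^*b_2$ with bottom colours $(i\pm1,i,i+1)$, and $\rho^2\kappa$ is a signed sum of copies of $b_2^*b_1$ with bottom colours $(i-1,i,i\pm1)$. In each case the top colours are the bottom colours reversed. One more rotation gives
\begin{equation}\label{rot3}
\rho^3\kappa=-\kappa.
\end{equation}

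Define $f\colon I\to\ZZ$ by
\[
f(0)=f(1)=-2,\qquad f(d)=4(-1)^d\quad(2\le d\le p-1).
\]

\begin{proposition}\label{graded}
The category $\cE$ is graded by
\[
\deg x=\deg\hbar=2,\qquad \deg\eps_i=\deg b=\deg b^*=0,\qquad \deg\tau\eps_{ij}=f(j-i).
\]
It is spanned over $\ZZ[\hbar]$ by normal diagrams with a colour at each chosen end, for any choice of ends.
\end{proposition}

\begin{proof}
Since $p$ is odd, we have $f(1-d)=f(d)$ for all $d$, and $f(d)+f(-d)=0$ for $d\ne0,\pm1$. Also $f(1)+f(-1)=2$. In each coloured component of the third relation in \eqref{E2}, the two crossings have colour differences $d$ and $1-d$. Hence \eqref{E1}--\eqref{E5} are homogeneous. The right-hand side of \eqref{E6} has degree zero, and occurs only for bottom colours $(i,i\pm1,i)$ and $(i-1,i,i+1)$. There the left-hand side has degree $f(1)+f(0)+f(-1)=0$ or $2f(1)+f(2)=0$.

As in $\cV$, the relations \eqref{E2} imply $b_1\tau_2=b_2\tau_1$. So (S1)--(S3) hold, with colours shifting at turning points. Property (S4) holds because the colours $(i,i-1)$ of a cup never match the colours $(j,j+1)$ of a cap. Now apply Lemma \ref{span}.
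\end{proof}

\begin{definition}
Let $\cR$ be the quotient of $\cE$ by the ideal generated by all $x_1\in\cE(n,n)$ and all $\eps_\bi$ with $i_1\ne0$. Put $R_n=\cR(n,n)$. A superscript $\mk$, $\cO$ or $\mK$ on $\cE$, $\cR$ or $R_n$ denotes base change with $\hbar=0$.
\end{definition}

The ideal is homogeneous, so $R_n$ is graded. Comparing relations, we see that $R_t^F/\cJ_t$ is a quotient of $\rH_t$, although the degrees of the crossings differ.

\section{Completion and the homogeneous crossing}\label{SecCrossing}

In this section $\cV$ is taken over $\ZZ_p$ or $\mk$. The space $\cV(m,n)$ is a finitely generated module over the polynomial ring in the $m+n$ boundary dots. In any polynomial ring in dots, let $\fm$ be the ideal generated by $p$ and the elements $y^p-y$, one for each variable $y$. Let $\hV(m,n)$ be the $\fm$-adic completion of $\cV(m,n)$.

\begin{lemma}
Composition and tensor product extend continuously to $\hV$.
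\end{lemma}

\begin{proof}
This is clear for the tensor product. For composition, take a diagram with $c$ crossings, attach a variable to each of its segments, and decorate it by a polynomial in $\fm^N$. It is enough to show that the result lies in $\fm^{N-c}\cV(m,n)$. We follow the proof of Lemma \ref{span}. Replacing a variable $y$ by $y'$ or $y'\pm1$ preserves $\fm^N$. By \eqref{slide}, the error made in moving a polynomial through a crossing is a divided difference placed on diagrams with one crossing fewer. Divided differences take $\fm^N$ into $\fm^{N-1}$ by the Leibniz rule, so the claim follows by induction on $c$.
\end{proof}

The completed polynomial ring in one dot is a product of power series rings indexed by $I$. We denote its primitive idempotents by $\eps_i$, so that $y\equiv i$ on the $i$th factor.

Filter $\cV(m,n)$ by the number of crossings. By Proposition \ref{Vbasis} the sections are sums of polynomial rings, one for each matching $D$, with one variable for each string. As completion is exact, each $X\in\hV(m,n)$ is uniquely a sum $\sum_Df_DD$ with $f_D$ in the completion of that ring. Call $D$ a \emph{leading matching} of $X$ if it has the largest number of crossings among those with $f_D\neq0$. We will use two observations.
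\begin{enumerate}[label=(L\arabic*)]
\item If $D$ is a leading matching of $\eps_{\mathbf j}X\eps_\bi$, then the two ends of each string of $D$ have colours $(i,i)$ for a propagating line, $(i,i-1)$ for a cup and $(i,i+1)$ for a cap.
\item Keeping only the terms for which $D$ is a permutation gives a homomorphism $\pi$ from $\hV(n,n)$ to the completed degenerate affine Hecke algebra.
\end{enumerate}

The completion of $\ZZ_p[u]$ is $\prod_{d\in I}\ZZ_p[[u-d]]$. Define a unit $g$ in this ring by
\[
g(u)=\frac1{1-u^2}\ \ (d=0),\qquad g(u)=\frac{u^2}{1\pm u}\ \ (d=\pm1),\qquad g(u)=\frac{u^2}{u^2-1}\ \ \text{otherwise}.
\]
Note that $g(-u)=g(u)$.

\begin{lemma}\label{gauge}
There is a unit $h$ in this ring such that
\[
h(u)h(u+1)=g(u),\qquad h(1-u)=h(u),\qquad h(0)=h(1)=1.
\]
\end{lemma}

\begin{proof}
A solution of the first equation is determined by its component $h_0\in\ZZ_p[[u]]$. As $p$ is odd, the recursion closes up after $p$ steps precisely when
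\[
h_0(u)h_0(u+p)=\prod_{a=0}^{p-1}g(u+a)^{(-1)^a}.
\]
Let $\mathfrak n=(p,u)$. Modulo $\mathfrak n$ the factors for $a$ and $p-a$ cancel, so the right-hand side lies in $1+\mathfrak n$. The substitution $T\colon u\mapsto u+p$ acts unipotently on the $\mathbb F_p$-space $\mathfrak n^N/\mathfrak n^{N+1}$, so $1+T$ is invertible there. Successive approximation gives a unique solution $h_0\in1+\mathfrak n$.

Since $g$ is even, $h(1-u)$ also solves the first equation. Its value at $0$ is $h(1)=g(0)/h(0)\equiv1$, so $h(1-u)=h(u)$ by uniqueness. Finally $h(0)^2=h(0)h(1)=1$ and $h(0)\equiv1$, whence $h(0)=1$.
\end{proof}

On $\hV(2,2)$ write $y_1,y_2$ for the action of the bottom dots and $y_1',y_2'$ for that of the top dots. We define
\begin{equation}\label{deftau}
u=\tfrac12(y_2-y_1+y_1'-y_2'),\qquad \tau=h(u)\cdot\sum_{i,j}\eps_{ji}\,s\,\eps_{ij}.
\end{equation}

\begin{theorem}\label{relations}
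There is a monoidal superfunctor $\Phi$ from $\cE$ to $\hV$ over $\ZZ_p$ which sends $\hbar$ to $1$ and $x$ to $y$, and sends $\eps_i$, $\tau$, $b$ and $b^*$ to the elements with the same names.
\end{theorem}

\begin{proof}
The relations \eqref{E1} and \eqref{E3}, and the first two in \eqref{E2}, are clear. The element $\tau b^*$ has top colours $(i-1,i)$, so it is zero by (L1). Similarly $b\tau=0$.

\emph{Moving a crossing around a cup.} Let $w_1,w_2,w_3$ be the top variables of $\hV(1,3)$, and $v$ the bottom one. In $\tau_2b_1^*$ the crossing has top variables $(w_2,w_3)$ and bottom variables $(w_1-1,v)$. In $\tau_1b_2^*$ they are $(w_1,w_2)$ and $(v,w_3+1)$. The two values of $u$ therefore add up to $1$. In both cases the idempotents in \eqref{deftau} impose $w_2\equiv v$ and $w_3\equiv w_1-1$. Since $h(1-u)=h(u)$ and $s_2b_1^*=s_1b_2^*$, we get $\tau_2b_1^*=\tau_1b_2^*$.

\emph{Moving a dot.} By \eqref{slide} we have $(y_2'-y_1)\cdot\tau=h(u)\cdot(\delta+E)$ and $(y_2-y_1')\cdot\tau=h(u)\cdot(\delta-E)$. Now $u$ acts as $0$ on $\delta$ and as $1$ on $E$. As $h(0)=h(1)=1$, this proves \eqref{E4}.

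\emph{The Hecke quotient.} The differences $y_c-y_a$ are not zero divisors in the completed Hecke algebra, and we invert them. The usual intertwiners $\varphi_a=s_a-(y_{a+1}-y_a)^{-1}$ permute the dots, satisfy the braid relations, and have square $1-(y_{a+1}-y_a)^{-2}$. Put
\[
r_a=\varphi_a\,h(y_{a+1}-y_a),\qquad z_{ac}=\delta_{ac}\,(y_c-y_a)^{-1},
\]
where $\delta_{ac}$ is the idempotent for which strings $a$ and $c$ have equal colours. Then $\pi(\tau_a)=r_a+z_{a,a+1}$, and the $r_a$ also permute the dots and satisfy the braid relations. With $v=y_2-y_1$ we have $h(v)h(-v)=g(v)$, and so
\[
r_1^2=(1-v^{-2})g(v)=Q-z_{12}^2.
\]
As $r_1$ and $z_{12}$ anticommute, $\pi(\tau^2)=Q$. Expanding the triple products, and using $z_{12}z_{23}=z_{13}(z_{12}+z_{23})$, we find
\[
\pi(\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2)=(Q\otimes1-1\otimes Q)\,z_{13}=\kappa.
\]

\emph{The quadratic relation.} We have shown that $\tau^2-Q$ involves only the matching $b^*b$. But it preserves colours, so it is zero by (L1).

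\emph{The braid relation.} Using $\tau_2b_1^*=\tau_1b_2^*$ repeatedly gives
\[
\tau_2\tau_3\tau_2b_1^*=\tau_2\tau_1\tau_2b_3^*,\qquad \tau_3\tau_2\tau_3b_1^*=\tau_1\tau_2\tau_1b_3^*.
\]
Thus $\rho$ interchanges $\tau_1\tau_2\tau_1$ and $\tau_2\tau_1\tau_2$. Let $X$ be the difference of the two sides of \eqref{E6}. Then $\rho X=-X$ by \eqref{rot3}. We know that $\pi(X)=0$, and hence $\pi(\rho^aX)=0$ for all $a$.

Suppose that $X\ne0$, and let $D$ be a leading matching. Rotation takes leading matchings to leading matchings, so no rotation of $D$ is a permutation. Of the fifteen matchings of six points, the rotations of the six permutations account for thirteen. The two that remain are $b_1^*b_1$ and $b_2^*b_2$. Every component of $X$ has bottom colours $(i,j,l)$ and top colours $(l,j,i)$ for some $i,j,l$. For either of these two matchings, (L1) forces $l=i$ and $j=i+1=i-1$. This is impossible, so $X=0$.
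\end{proof}

\begin{proposition}\label{dense}
The coloured normal diagrams form a basis of $\cE(m,n)$ over $\ZZ[\hbar]$. There is a monoidal superfunctor $\Phi_\mk$ from $\cE^\mk$ to $\hV$ over $\mk$, given by
\[
x\mapsto y-\sum_ii\,\eps_i
\]
and by $\Phi$ on the other generators. It identifies $\hV(m,n)$ with the completion of $\cE^\mk(m,n)$ at the boundary dots.
\end{proposition}

\begin{proof}
Modulo diagrams with fewer crossings, $\Phi$ sends a coloured normal diagram to the same diagram multiplied by a unit, since $h$ is a unit. So the images of these diagrams are linearly independent. A homogeneous relation over $\ZZ[\hbar]$ has monomial coefficients, and would remain non-trivial at $\hbar=1$. With Proposition \ref{graded} this proves the first claim.

In characteristic $p$ the element $\sum_ii\,\eps_i$ is well defined. Subtracting it from $x$ turns the relations for $\hbar=1$ into those for $\hbar=0$, so $\Phi_\mk$ exists. For each matching and colouring, the map induced by $\Phi_\mk$ on the sections of the filtration by crossings is the inclusion of a polynomial ring in its power series ring, followed by multiplication by a unit. The last claim follows by exactness of completion.
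\end{proof}

\section{The isomorphism theorem}\label{SecIso}

\begin{lemma}\label{nilpotent}
All dots in $\cR^\mk$ are nilpotent.
\end{lemma}

\begin{proof}
Suppose that $x_1,\dots,x_{n-1}$ are nilpotent. If $m<n$, then every string of a diagram from $m$ to $n$, or from $n$ to $m$, has an end in a position less than $n$. Choosing these ends in Proposition \ref{graded} shows that $\cR^\mk(m,n)$ and $\cR^\mk(n,m)$ are finite dimensional. Hence so is $\cJ_n(n,n)$. As $R_n^\mk/\cJ_n$ is a quotient of $\rH_n$, the algebra $R^\mk_n$ is finite dimensional. Since $x_n$ has positive degree, it is nilpotent.
\end{proof}

\begin{theorem}\label{iso}
Over $\mk$ there is an isomorphism of categories $\cR^\mk\cong\cA$ which fixes objects, cups and caps, and commutes with $-\otimes1$. It sends $\eps_\bi$ to the projection onto the generalised $\bi$-eigenspace of the Jucys--Murphy elements, and $x_r\eps_\bi$ to $(y_r-i_r)\eps_\bi$. In particular
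\[
A_n\cong R_n^\mk,
\]
and so $A_n$ is $\ZZ$-graded.
\end{theorem}

\begin{proof}
The Jucys--Murphy elements have eigenvalues in $\mathbb F_p$, so the functor $\cV\to\cA$ extends continuously to $\hV$. Composing with $\Phi_\mk$, whose image is dense, gives a full functor $\cE^\mk\to\cA$. As $y_1$ maps to zero, this induces a full functor $\cR^\mk\to\cA$ with the stated properties.

By Lemma \ref{nilpotent} and Proposition \ref{dense}, the quotient functor $\cE^\mk\to\cR^\mk$ also extends continuously to $\hV$. Its restriction to the dense subcategory $\cV$ is full and kills $y_1$, so it induces a full functor $\cA\to\cR^\mk$. The morphism spaces are finite dimensional, and hence both full functors are isomorphisms.
\end{proof}

\begin{theorem}\label{flat}
For all $m,n,t$, the module $(\cR/\cJ_t)(m,n)\otimes_\ZZ\ZZ_p$ is free over $\ZZ_p[\hbar]$. Its rank is the number of Brauer diagrams from $m$ to $n$ with at least $t$ propagating lines. Setting $\hbar=1$ in $R_n\otimes_\ZZ\ZZ_p$ gives the periplectic Brauer algebra over $\ZZ_p$.
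\end{theorem}

\begin{proof}
Call the module $M$ and the number of diagrams $N$. By Proposition \ref{graded}, the grading on $M$ is bounded below and each component is finitely generated over $\ZZ_p$. By Theorem \ref{iso} for the field $\mathbb F_p$, the quotient $M/(p,\hbar)M$ has dimension $N$. So $M$ is generated by $N$ homogeneous elements, by the graded Nakayama lemma.

As in the previous proof, $\Phi$ induces a functor from $\cR\otimes\ZZ_p$ to $\cA$ over $\ZZ_p$, with $\hbar\mapsto1$. It is full modulo $p$, and hence full. So the $N$ generators map to generators of $(\cA/\cJ_t)(m,n)$, which is free of rank $N$, and their images form a basis. A non-trivial homogeneous relation between the generators would remain non-trivial at $\hbar=1$. Hence they form a basis of $M$. Taking $t=0$ gives the last claim.
\end{proof}

\section{Graded standard modules}\label{SecStd}

Put $K_t=R_t^F/\cJ_t$. This is a quotient of $\rH_t$, and has dimension $t!$ by Theorem \ref{flat}. So $K_t=\rH_t$ as ungraded algebras. To compare the gradings, define
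\[
\omega(0)=0,\qquad \omega(\pm1)=\mp3,\qquad \omega(d)=4(-1)^d\quad(2\le d\le p-2).
\]
Then $\omega(-d)=-\omega(d)$, and the degree of $\tau\eps_{ij}$ in $K_t$ exceeds its degree in $\rH_t$ by $\omega(j-i)$. Put
\[
\Omega(\bi)=\sum_{r<s}\omega(i_s-i_r),\qquad \omega_j(\lambda)=\sum_{B\in\lambda}\omega(j-\operatorname{res}B).
\]
A graded left $\rH_t$-module $M$ becomes a graded $K_t$-module $M^\natural$ on lowering the degree of each $\eps_\bi M$ by $\Omega(\bi)/2$. For a right module we raise the degree by $\Omega(\bi)/2$ instead. As $\Omega(\bi j)-\Omega(\bi)=\omega_j(\lambda)$ when $\bi$ is a residue sequence for $\lambda$, we have
\begin{equation}\label{regrade}
\begin{aligned}
E_j\big((S^\lambda)^\natural\big)&=q^{-\omega_j(\lambda)/2}(E_jS^\lambda)^\natural,\\
F_j\big((S^\lambda)^\natural\big)&=q^{\omega_j(\lambda)/2}(F_jS^\lambda)^\natural.
\end{aligned}
\end{equation}

Consider the graded $(R_n^F,K_t)$-bimodule $V(n,t)=\cR^F(t,n)/\cJ_t$. Over $\mk$ it has a basis of Brauer diagrams with $t$ propagating lines, and is free as a right $K_t$-module. Its form over $\cO$ is $\cO$-free by Theorem \ref{flat}, with projective reduction, and so is projective. Hence
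\[
\Delta_n=V(n,t)\otimes_{K_t}-
\]
is exact for both choices of $F$, and commutes with reduction of lattices. For $\lambda\in\Lambda_n$ we define the \emph{graded standard module}
\[
W_n(\lambda)=\Delta_n\big((S^\lambda)^\natural\big).
\]
We define $W_n^\op(\lambda)$ in the same way from $\cR^F(n,t)/\cJ_t$, viewing $S^\lambda$ as a right module through the anti-involution of $\rH_t$ which fixes the generators.

Over $\mk$, parts (2) and (3) of Theorem \ref{sym} show that $S^\lambda$ has the same composition factors as the usual Specht module. So, on forgetting the grading, $W_n(\lambda)$ has the same composition factors as the standard module of \cite[Section 5]{BCD}.

\begin{lemma}\label{simples}
Let $n\geq1$. Up to shift, the graded simple $R_n^F$-modules are the heads $L_n(\mu)$ of the modules $\Delta_n((D^\mu)^\natural)$ for $\mu\in\Lambda_n'$. The graded multiplicity
\[
d^F_{\lambda\mu}(q)=[W_n(\lambda):L_n(\mu)]_q
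\]
does not depend on $n$. It is zero if $|\lambda|>|\mu|$, and equals $[S^\lambda:D^\mu]_q$ if $|\lambda|=|\mu|$.
\end{lemma}

\begin{proof}
Suppose that $1\le t\le n$ and $t\equiv n\bmod2$. The relation $b_2b_1^*=1$ makes $t$ a retract of $n$ by morphisms of degree zero. This gives an idempotent $e_t\in R_n^F$ which generates $\cJ_{t+1}/\cJ_t$, with $e_tR_n^Fe_t\cong R_t^F$. The ideal $\cJ_1$ of $R_n^F$ has square zero, because all composites $0\to n\to0$ vanish in $\cA$, and hence in $\cR^F$ by Theorem \ref{flat}. The classification now follows from the usual theory of idempotent truncation. Multiplication by $e_t$ is exact, and takes $W_n(\lambda)$ and $L_n(\mu)$ to $W_t(\lambda)$ and $L_t(\mu)$, where these are zero for partitions of size greater than $t$. Taking $t=|\mu|$ gives the other claims.
\end{proof}

The \emph{Fock space} is the free $\ZZ[q^{\pm1/2}]$-module on the set of all partitions. For $j\in I$ we define operators on it by
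\begin{align*}
\theta_j\lambda&=\sum_{\operatorname{res}B=j}q^{d_B-\omega_j(\lambda)/2}(\lambda+B)+\sum_{\operatorname{res}B=j+1}q^{d_B+\omega_{j+1}(\lambda)/2}(\lambda-B),\\
\theta^\op_j\lambda&=\sum_{\operatorname{res}B=j}q^{d_B+\omega_j(\lambda)/2}(\lambda+B)+\sum_{\operatorname{res}B=j-1}q^{d_B-\omega_{j-1}(\lambda)/2}(\lambda-B).
\end{align*}
In each line the first sum is over addable boxes and the second over removable boxes. For $\bi\in I^n$ put $\theta_\bi=\theta_{i_n}\cdots\theta_{i_1}$, and define $\theta^\op_\bi$ similarly. For an $R_n^F$-module $M$, let $\operatorname{Res}_jM$ be the $R_{n-1}^F$-module on which the last colour is $j$.

\begin{theorem}\label{characters}
The class of $\operatorname{Res}_jW_n(\lambda)$ is $\sum_\nu c_\nu[W_{n-1}(\nu)]$, where $c_\nu$ is the coefficient of $\lambda$ in $\theta_j\nu$. For all $\bi\in I^n$ we have
\[
\sum_\lambda\dim_q\big(\eps_\bi W_n(\lambda)\big)\,\lambda=\theta_\bi\varnothing,\qquad
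\sum_\lambda\dim_q\big(W^\op_n(\lambda)\eps_\bi\big)\,\lambda=\theta^\op_\bi\varnothing.
\]
\end{theorem}

\begin{proof}
Consider the sequence of bimodules
\[
0\to V(n-1,t-1)\otimes_{K_{t-1}}K_t\to V(n,t)\to V(n-1,t+1)\to0,
\]
with maps $D\otimes w\mapsto(D\otimes1)w$ and $D\mapsto b_n(D\otimes1)$. Both maps have degree zero, and their composite is zero. Over $\mk$ we check exactness in $\cA$, using Theorem \ref{iso}. The first map is an isomorphism onto the span of the diagrams whose last top node lies on a propagating line. The second map takes the remaining diagrams bijectively, up to sign, to the diagram basis of $V(n-1,t+1)$. Exactness over $\cO$, and so over $\mK$, follows by Theorem \ref{flat}.

The last term is projective over $K_t$, so the sequence remains exact after tensoring with a $K_t$-module $M$. By \eqref{E1}, the second map turns a last top colour $j$ into a last bottom colour $j+1$. We obtain
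\[
0\to\Delta_{n-1}(E_jM)\to\operatorname{Res}_j\Delta_n(M)\to\Delta_{n-1}(F_{j+1}M)\to0.
\]
The first claim now follows from Theorem \ref{sym}(4) and \eqref{regrade}, and the first character formula follows by induction on $n$. For right modules the second map is $D\mapsto(D\otimes1)b_n^*$. This replaces $j+1$ by $j-1$, and the signs of the exponents in \eqref{regrade} are reversed.
\end{proof}

\section{Decomposition numbers in characteristic $p>2$}\label{SecDec}

For a non-empty $p$-restricted partition $\mu$, we record the corresponding column of the graded decomposition matrix as a vector
\[
G^F(\mu)=\sum_\lambda d^F_{\lambda\mu}(q)\,\lambda
\]
in the Fock space. By Lemma \ref{simples}, the vector $G^\mk(\mu)$ at $q^{1/2}=1$ lists the decomposition numbers $[W_n(\lambda):L_n(\mu)]$ of $A_n$ for all $n$ at once. For $\bi\in I^n$ and $\mu\in\Lambda_n'$, put
\[
r_\mu^F(\bi)=\dim_q\eps_\bi L_n(\mu).
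\]

Let $t=|\mu|$. The self-duality of $D^\mu$ gives a form of degree zero on $S^\mu$, and composition gives a map $\cR^F(n,t)\times\cR^F(t,n)\to K_t$. Together these define a pairing
\begin{equation}\label{pairing}
W_n^\op(\mu)\eps_\bi\times\eps_\bi W_n(\mu)\to F,\qquad (v\otimes D',\,D\otimes w)\mapsto\langle v,D'Dw\rangle.
\end{equation}
It has degree zero, as the shifts by $\pm\Omega/2$ cancel.

\begin{proposition}\label{bound}
The polynomial $r_\mu^F(\bi)$ is the graded rank of \eqref{pairing}. In particular, the coefficient of $q^a$ in $r^F_\mu(\bi)$ is at most the coefficient of $q^a\mu$ in $\theta_\bi\varnothing$, and at most the coefficient of $q^{-a}\mu$ in $\theta_\bi^\op\varnothing$.
\end{proposition}

\begin{proof}
The sum over $\bi$ of the pairings factors through $M=\Delta_n((D^\mu)^\natural)$. Its radical in $M$ consists of the vectors killed by $\cR^F(n,t)$, and so is the largest submodule killed by $e_t$. Since $M$ is generated by the simple $K_t$-module $e_tM$, this is the unique maximal submodule. The bounds follow from Theorem \ref{characters}.
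\end{proof}

\begin{theorem}\label{fock}
For all $n\geq1$ and $\bi\in I^n$ we have
\begin{equation}\label{expand}
\theta_\bi\varnothing=\sum_{\mu\in\Lambda_n'}r^F_\mu(\bi)\,G^F(\mu).
\end{equation}
These equations determine the $G^F(\mu)$ recursively from the ranks in Proposition \ref{bound}. The $G^F(\mu)$ are linearly independent, and each $\theta_jG^F(\mu)$ is a combination of them with coefficients in $\mN[q^{\pm1/2}]$.
\end{theorem}

\begin{proof}
We have $\dim_q\eps_\bi W_n(\lambda)=\sum_\mu d^F_{\lambda\mu}(q)\,r^F_\mu(\bi)$, so \eqref{expand} follows from Theorem \ref{characters}. For $|\mu|=n$ the $r^F_\mu(\bi)$ are the graded characters of the $(D^\mu)^\natural$, which are linearly independent. So \eqref{expand} determines these $G^F(\mu)$ once the columns for smaller partitions are known. The columns are independent by Lemma \ref{simples} and the unitriangularity of the decomposition matrices of the $\rH_t$.

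Finally take $n=|\mu|+1$, and compute $[\operatorname{Res}_jW_n(\lambda):L_{n-1}(\mu)]_q$ in two ways, using Theorem \ref{characters} and using a composition series of $W_n(\lambda)$. This gives
\[
\theta_jG^F(\mu)=\sum_{\nu\in\Lambda_n'}[\operatorname{Res}_jL_n(\nu):L_{n-1}(\mu)]_q\,G^F(\nu).\qedhere
\]
\end{proof}

The degree bounds can make it unnecessary to compute any rank.

\begin{example}
Let $p=3$ and $\bi=(0,2,1,1,2)$. Then
\begin{align*}
\theta_\bi\varnothing&=(q+q^{-1})\big((3,1,1)+q^{3/2}(3)+q^{1/2}(2,1)\big),\\
\theta^\op_\bi\varnothing&=(q+q^{-1})\big((3,1,1)+q^{1/2}(1,1,1)+q^{3/2}(2,1)\big).
\end{align*}
By Proposition \ref{bound}, only $(3,1,1)$ and $(2,1)$ can contribute to \eqref{expand}, and $r^F_{(2,1)}(\bi)$ is $0$ or $q^{-1/2}$. The two adjacent strings of colour $1$ give an action of the nil Hecke algebra, so $r^F_{(2,1)}(\bi)$ is divisible by $q+q^{-1}$. Hence it is zero, and
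\[
G^F(3,1,1)=(3,1,1)+q^{3/2}(3)+q^{1/2}(2,1).
\]
\end{example}

We end with the comparison between the two characteristics.

\begin{theorem}\label{adjustment}
Let $\mathbf D^F$ be the matrix $\big(d^F_{\lambda\mu}(q)\big)$, with $\lambda\in\Lambda_n$ and $\mu\in\Lambda_n'$. Then the graded decomposition matrix of the periplectic Brauer algebra $A_n$ over $\mk$ factors as
\[
\mathbf D^\mk=\mathbf D^\mK\,\mathbf A,
\]
where $\mathbf A=(a_{\nu\mu})$ is a unitriangular matrix indexed by $\Lambda_n'$ with entries in $\mN[q^{\pm1/2}]$. We have $a_{\nu\mu}=0$ if $|\nu|>|\mu|$. The diagonal block of $\mathbf A$ for partitions of $t$ is the graded adjustment matrix of $\mathfrak S_t$.

In particular $d^\mk_{\lambda\mu}(q)-d^\mK_{\lambda\mu}(q)$ has non-negative coefficients for all $\lambda$ and $\mu$.
\end{theorem}

\begin{proof}
By Theorem \ref{flat}, $R_n^\cO$ is a graded $\cO$-order in $R_n^\mK$, and by Theorem \ref{iso} its reduction is $A_n$. So reduction of graded lattices defines a map of graded Grothendieck groups. By parts (2) and (3) of Theorem \ref{sym}, reduction takes the class of $S^\lambda$ over $\mK$ to its class over $\mk$. As $\Delta_n$ is exact and commutes with reduction, the same holds for $W_n(\lambda)$.

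Let $a_{\nu\mu}$ be the graded multiplicity of $L_n(\mu)$ in the reduction of the simple module $L_n(\nu)$ over $\mK$. The factorisation follows. To identify the entries, apply the idempotent $e_{|\mu|}$, which is defined over $\cO$. It kills $L_n(\nu)$ if $|\nu|>|\mu|$, and takes it to $(D^\nu)^\natural$ if $|\nu|=|\mu|$. The remaining claims now follow from Theorem \ref{sym}(5).
\end{proof}

\end{document}
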